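\documentclass{llncs}

\usepackage{times}
\usepackage{amsmath,amssymb}
\usepackage{thm-restate}
\usepackage{enumitem}

\let\phi=\varphi
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bigoh}{\mathcal{O}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\VCSP}{\mathrm{VCSP}}
\newcommand{\BW}{\mathrm{BW}}
\newcommand{\Cover}{\mathsf{Cover}}

\spnewtheorem{ourfact}{Fact}{\bfseries}{\itshape}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}

\begin{document}

\title{Backdoors to Valued CSP of Unbounded Arity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Fixed-parameter algorithms that exploit backdoors into constraint languages
usually assume that the languages have bounded arity. Without this assumption,
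small backdoors are hard to find and even to approximate. We show that they can
nevertheless be exploited. Over every finite domain, and for constraints of any
arity given by tables, Valued CSP is fixed-parameter tractable parameterized by
the size of a smallest backdoor into the union of \emph{all} languages of bounded
width that are closed under partial assignments. Bounded width means
solvability by a constant level of the Sherali--Adams hierarchy, and it holds for
every tractable conservative valued language. The result extends to scattered
classes and to the more general parameters backdoor treewidth and backdoor depth.
Our algorithm does not compute a small backdoor. Instead, it reduces an instance of
size $n$ that has a backdoor of size $k$ to $f(k)\cdot n^{o(1)}$ tractable instances.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The Valued Constraint Satisfaction Problem (VCSP) asks for an assignment of
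values to variables that minimizes a given sum of cost functions. Its tractable
cases are commonly described by a \emph{language}, that is, a set of permitted cost
functions. Such a description is fragile, since one foreign constraint puts an
instance outside the language. \emph{Backdoors}~\cite{WGS03} make it robust. A set of
variables is a backdoor into a base class if every assignment to these variables
leaves an instance of that class. Given a backdoor of size $k$ over a domain $D$, one
solves the instance by solving $|D|^k$ instances of the base class.

Ganian, Ramanujan and Szeider~\cite{GRS16v} brought backdoors to VCSP. Their main
theorem concerns \emph{scattered} base classes, in which every connected
component may use its own language. It states that VCSP is fixed-parameter tractable
parameterized by backdoor size if the languages are tractable, conservative,
efficiently recognizable and of \emph{bounded arity}. The last assumption is a
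substantial one. Tractable languages are characterized by fractional
polymorphisms, such as submodularity, and these place no limit on the arity.
There is also a good reason for the assumption. Without it, finding a backdoor of
size $k$ is W[2]-hard~\cite{CCH14,GMOSZ17}, and even finding one of size $g(k)$, for any
computable $g$, is W[1]-hard (see Section~\ref{sec:size}). Bounded arity has therefore been
regarded as a limit of the backdoor approach~\cite{GRS16v,GRS17}.

These hardness results concern finding a backdoor, whereas the aim is to solve the
instance. We show that for this aim no arity bound is needed, for all languages that
are solved by the Sherali--Adams hierarchy of linear programs. Such languages are
said to have \emph{bounded width}~\cite{TZ17}. They include all crisp languages solved
by local consistency, submodular functions on arbitrary lattices,
$k$-submodular functions and, unless $\mathrm{P}=\mathrm{NP}$, all tractable conservative valued
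languages. We treat them all at once, through a single base class $\BW$ of
instances of bounded width (Definition~\ref{def:bw}). Let $\BW^\oplus$ be the class
of instances whose connected components all lie in $\BW$.

\begin{restatable}{theorem}{maintheorem}
\label{thm:main}
Over every fixed finite domain, and with no restriction on the arity, VCSP is
fixed-parameter tractable parameterized by backdoor size, by backdoor treewidth, and
by backdoor depth with respect to $\BW^\oplus$. An instance of size $n$ with parameter $k$
is solved in time $2^{k^{\bigoh(1)}}n^{\bigoh(1)}$ for the first two parameters and in time
$2^{2^{\bigoh(k)}}n^{\bigoh(1)}$ for the third.
\end{restatable}

Here a cost function is given by listing only its tuples of finite cost. This is the
representation used in the hardness results above, and it allows arities that are
linear in $n$. The algorithm is deterministic and receives nothing but the instance. In
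particular, the main theorem of~\cite{GRS16v} holds without its assumptions on
arity and recognizability (Corollary~\ref{cor:conservative}).

The proof has two phases. In the first and main phase we replace the backdoor by a
\emph{cover}: a family of partial assignments, each leading into $\BW$, that together
account for all feasible solutions. We show that a backdoor of size $k$, although we
cannot find it, lets us compute a cover with $f(k)\cdot n^{o(1)}$ members
(Theorem~\ref{thm:cover}). The key is a splitting lemma for tables. It yields a short
list of large subtables such that each variable either loses a value in one of
them, or is almost determined by the unknown backdoor. If a backdoor variable
loses a value, then a recursive call disposes of a large part of the table. If not,
we construct a much larger backdoor from the almost determined variables, and
only a few of its assignments matter for the bulk of the table. In the second phase
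we pass to scattered classes, treewidth and depth, using a tree decomposition into
highly connected parts.

\subsection*{Related Work}

Gaspers \emph{et al.}~\cite{GMOSZ17} and Carbonnel \emph{et al.}~\cite{CCH14} studied backdoors into
CSP classes defined by polymorphisms. They gave fixed-parameter detection algorithms
when the arity is part of the parameter, and proved W[2]-hardness when it is not.
Scattered classes were introduced in~\cite{GRS16s} and backdoor treewidth
in~\cite{GRS17}. Backdoor depth was introduced for SAT by M\"ahlmann \emph{et
al.}~\cite{MSV21} and carried over to CSP by Dreier \emph{et al.}~\cite{DOS23}. The CSP algorithms
of~\cite{DOS23,GRS16s,GRS17} are for finite languages, and hence for bounded arity.
They also apply to languages that express linear equations, which ours does not.

Solving an instance without detecting a backdoor is known as the \emph{permissive}
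approach~\cite{GS12}. Our covers are close to backdoor trees~\cite{SS08} and backdoor
DNFs~\cite{OSS21}. Bounded width was characterized by Barto and Kozik~\cite{BK14} for crisp
languages and by Thapper and \v{Z}ivn\'y~\cite{TZ17} for valued ones. Our
splitting lemma combines a construction from tame congruence theory~\cite{HM88} with a
sampling argument in the spirit of dependent random choice~\cite{FS11}. The
second phase follows an established scheme of reducing a problem to highly connected
graphs~\cite{CKLPPSW21,GRS17,LRSZ18}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Valued Constraint Satisfaction}

We fix a finite domain $D$ of size $d\ge 2$. Constants, including those in
$\bigoh$-notation and the degrees of polynomials, may depend on $d$.

A \emph{cost function} of arity $r$ is a map $\phi:D^r\to\mathbb{Q}_{\ge0}\cup\{\infty\}$.
An \emph{instance} $\cP=(V,D,\cC)$ has a finite set $V$ of variables and a multiset $\cC$ of
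\emph{constraints}. A constraint $c$ applies a cost function $\phi_c$ to a tuple of distinct
variables, which form the set $\var(c)$. The cost of an assignment $V\to D$ is the sum of
the costs of the constraints, and to \emph{solve} $\cP$ is to find an assignment of minimum
cost. An assignment is \emph{feasible} if its cost is finite. For a partial assignment $\alpha$,
the instance $\cP|_\alpha$ is obtained by substituting the values of $\alpha$ into all
constraints and removing the assigned variables.

A \emph{row} of $c$ is an assignment $t:\var(c)\to D$ with $\phi_c(t)<\infty$, and the
\emph{table} $R_c$ is the set of rows of $c$. A constraint is encoded by its rows and their
costs. Throughout, $n\ge 2$ is the length of the encoding of $\cP$, so it bounds both
the number of variables and the total number of rows. For $Y\subseteq R_c$ and
$x\in\var(c)$ we put $Y[x]=\{t(x): t\in Y\}$.

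\subsection{Valued Constraint Languages}

A \emph{language} $\Gamma$ is a set of cost functions, and $\VCSP[\Gamma]$ is the class of
instances that use only these. It is \emph{conservative} if it contains all unary cost
functions, and \emph{closed under partial assignments} if fixing arguments of a
member always gives a member.

Operations on $D$ act on tuples and rows coordinatewise. An $m$-ary \emph{fractional
polymorphism} of $\Gamma$ is a probability distribution $\omega$ on operations
$g:D^m\to D$ such that
\begin{equation}
\label{eq:fpol}
\sum_{g:\,\omega(g)>0}\omega(g)\,\phi(g(t_1,\dots,t_m))\;\le\;\frac1m\sum_{i=1}^m\phi(t_i)
\end{equation}
for all $\phi\in\Gamma$ and all tuples $t_1,\dots,t_m$ of finite cost. The operations
that have positive weight in some fractional polymorphism of $\Gamma$ form a clone
$\supp(\Gamma)$; see~\cite{TZ17}.

An operation $w$ is \emph{idempotent} if $w(x,\dots,x)=x$ for all $x$. It satisfies the
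\emph{weak near-unanimity} (WNU) identities if
$w(y,x,\dots,x)=w(x,y,x,\dots,x)=\dots=w(x,\dots,x,y)$. A \emph{width pair} is a pair $(w_3,w_4)$ of
idempotent operations, of arities $3$ and $4$, that satisfy the WNU identities and
$w_3(y,x,x)=w_4(y,x,x,x)$. For example, taking minima in a linear order gives a width pair.

\begin{ourfact}[\cite{TZ17}]
\label{fact:tz}
A finite language $\Gamma$ has bounded width if and only if $\supp(\Gamma)$ contains
operations of all arities $m\ge3$ that satisfy the WNU identities. In this case the
$(2,3)$-level of the Sherali--Adams relaxation gives the optimum of every instance of
$\VCSP[\Gamma]$. If $\Gamma$ contains all unary $\{0,1\}$-valued functions, then it has bounded
width or $\VCSP[\Gamma]$ is NP-hard.
\end{ourfact}

\begin{ourfact}[\cite{KKVW15}]
\label{fact:kkvw}
For a finite idempotent algebra the following are equivalent: it has term operations
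of all arities $m\ge 3$ that satisfy the WNU identities; it has a width pair of term
operations; the variety it generates omits the types $\mathbf 1$ and $\mathbf 2$ of tame congruence
theory.
\end{ourfact}

\begin{definition}
\label{def:bw}
A \emph{witness} is a pair $(\omega_3,\omega_4)$ of probability distributions on idempotent
operations of arities $3$ and $4$ such that $\omega_3(w_3)>0$ and $\omega_4(w_4)>0$ for some width
pair $(w_3,w_4)$. An instance belongs to $\BW$ if there is a witness whose two members are
fractional polymorphisms of its set of cost functions.
\end{definition}

Fractional polymorphisms are preserved by taking sums of cost functions and by
minimizing over variables. By idempotence, a witness is also preserved by fixing
variables. In particular, $\BW$ is closed under partial assignments and under the
deletion of constraints.

\begin{lemma}
\label{lem:bw}
Instances in $\BW$ can be solved in polynomial time. Moreover,
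$\VCSP[\Gamma]\subseteq\BW$ in each of the following cases.
\begin{enumerate}
\item $\Gamma$ is closed under partial assignments and its finite subsets have bounded width.
\item $\Gamma$ is conservative and none of its finite subsets is NP-hard.
\end{enumerate}
\end{lemma}

\begin{proof}
By Facts~\ref{fact:tz} and~\ref{fact:kkvw}, the $(2,3)$-level relaxation gives the
optimum of an instance in $\BW$. This linear program has polynomial size, because its
variables for tuples of infinite cost are zero and can be omitted. An optimal
assignment is then found by fixing the variables one at a time.

Let $\Gamma_0$ be the set of cost functions of an instance of $\VCSP[\Gamma]$. Let $\Delta$
consist of the $d$ unary functions that are $0$ on one value and $\infty$ elsewhere. An
operation lies in $\supp(\Delta)$ only if it is idempotent. By Fact~\ref{fact:kkvw} it thus
suffices to find WNU operations of all arities $m\ge3$ in $\supp(\Gamma_0\cup\Delta)$. In
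Case~2 they exist by Fact~\ref{fact:tz}.

In Case~1, the closure $\Gamma_1$ of $\Gamma_0$ under partial assignments is a finite subset
of $\Gamma$, so $\supp(\Gamma_1)$ has such operations. Take any fractional polymorphism of
$\Gamma_1$ and make its operations idempotent by redefining them on constant tuples.
This preserves the WNU identities. It also preserves~\eqref{eq:fpol}: fix the arguments
of $\phi$ on which $t_1,\dots,t_m$ agree, and apply the original inequality to the resulting
member of $\Gamma_1$. The new distribution is therefore a fractional polymorphism of
$\Gamma_0\cup\Delta$.
\end{proof}

\subsection{Backdoors and Parameterized Complexity}

A set $B\subseteq V$ is a \emph{backdoor} of $\cP$ into a class $\cH$ if $\cP|_\beta\in\cH$ for
every $\beta:B\to D$. For $\cH=\BW$ the witness may depend on $\beta$, so our
backdoors are heterogeneous in the sense of~\cite{GMOSZ17}. A problem is
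\emph{fixed-parameter tractable} parameterized by $k$ if it can be solved in time
$f(k)n^{\bigoh(1)}$ for a computable function $f$.

\section{Backdoors into Languages of Bounded Width}
\label{sec:size}

We first recall why a small backdoor cannot be computed. The following reduction is
from~\cite{CCH14}. Given a family of sets of size at least three, place on each set the
relation $\{100,010,001\}$, with its last column repeated as often as needed. No width pair
preserves this relation. After any one variable is fixed it has at most two rows, and is
then preserved by every majority operation. Hence the backdoors into $\BW$ are exactly the
hitting sets of the family. By~\cite{KLM19}, no fixed-parameter algorithm approximates
them within any computable function of $k$, unless $\mathrm{FPT}=\mathrm{W}[1]$. We shall compute the
following object instead.

\begin{definition}
A \emph{cover} of $\cP$ is a set $F$ of partial assignments such that $\cP|_\alpha\in\BW$ for
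all $\alpha\in F$, and every feasible assignment of $\cP$ extends a member of $F$.
\end{definition}

\begin{theorem}
\label{thm:cover}
There is an algorithm that, given $\cP$ and $k\ge1$, either correctly reports that $\cP$ has
no backdoor of size at most $k$ into $\BW$, or outputs a cover of $\cP$ with at most
$L=2^{\bigoh(k^3\log^{2/3}n)}$ members. It runs in time $L\cdot n^{\bigoh(1)}$.
\end{theorem}

By Young's inequality, $L\le 2^{\bigoh(k^9/\varepsilon^2)}n^{\varepsilon}$ for every
$\varepsilon>0$. In the rest of this section we use the parameters
\[
J=\big\lceil(\log_2 2n)^{1/3}\big\rceil,\qquad \delta=2^{-J},\qquad \rho=2^{-J^2-J}.
\]
They are chosen so that $2n\le 2^{J^3}$, and hence $n\rho^J\le\delta^J/2$.

\subsection{Obstructions}

We begin by describing backdoors as hitting sets. This rests on a Helly property of
$\BW$, of the kind considered in~\cite{CCH14}.

\begin{lemma}
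\label{lem:obstructions}
There is a constant $q$ such that one can compute in polynomial time a family $\cS$ of
subsets of $V$ with the following properties.
\begin{enumerate}
\item A set $X\subseteq V$ is a backdoor into $\BW$ if and only if it meets every set in $\cS$.
\item Every $S\in\cS$ comes with at most $q$ constraints whose scopes together contain $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{test} is a constraint $c$ together with rows $t_1,\dots,t_m\in R_c$, where
$m\in\{3,4\}$. A witness \emph{passes} the test if \eqref{eq:fpol} holds for $\omega_m$, $\phi_c$
and these rows. A set of tests is \emph{bad} if no witness passes all of them. An idempotent
operation maps rows that agree with a partial assignment $\alpha$ to a tuple that agrees with
$\alpha$. Hence $\cP|_\alpha\notin\BW$ if and only if the tests whose rows all agree with
$\alpha$ form a bad set.

For a fixed width pair, the witnesses that give it positive weight and pass a given test
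form a convex set in a space of constant dimension. There are constantly many width
pairs. So by Helly's theorem every bad set has a bad subset of size at most $q$, for a
constant $q$. There are polynomially many sets of at most $q$ tests, and we find the bad
ones by linear programming.

For each such bad set $T$, let $S(T)$ be the set of variables that receive two different
values in the rows occurring in $T$. Some assignment to $X$ agrees with all these rows if
and only if $X\cap S(T)=\emptyset$. Thus the sets $S(T)$, each with the constraints
occurring in $T$, have both properties.
\end{proof}

We shall look for hitting sets inside a set $K$ of candidate variables. The next lemma is
a standard combination of the greedy method with reweighting, as in~\cite{BG95}.

\begin{lemma}
\label{lem:hitting}
Given $\cS$, $K\subseteq V$ and $1\le k\le n$, one can find in polynomial time either
\begin{enumerate}[label=(\alph*)]
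\item a set $X\subseteq K$ of size $\bigoh(k\log n)$ that meets every set in $\cS$, or
\item a family $\cT\subseteq\cS$ of size $\bigoh(k\log n)$ such that no set of at most $k$ variables
of $K$ meets every set in $\cT$.
\end{enumerate}
\end{lemma}

\begin{proof}
As long as some variable of $K$ lies in at least a $1/(2k)$ fraction of the sets not yet met,
add it to $X$. If all sets are eventually met, we have (a).

Otherwise we reach a nonempty family $\cS'$ such that each variable of $K$ lies in less than a
$1/(2k)$ fraction of its sets. Give every variable of $K$ weight $1$, and repeat the following
$s=\lceil 6k\ln n\rceil$ times. Choose a set of $\cS'$ that carries at most a $1/(2k)$ fraction
of the total weight, which exists by averaging. Add it to $\cT$ and double the weights of its
variables in $K$. In the end the total weight is at most $ne^{s/(2k)}$. If at most $k$ variables of $K$
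met all chosen sets, one of them would have weight at least $2^{s/k}$. This is impossible,
since $\ln2-1/2>1/6$.
\end{proof}

\subsection{Splitting a Table}

Call a set $Q\subseteq R_c$ \emph{closed} if it is closed under both operations of some width
pair. Suppose that $B$ is a backdoor into $\BW$ and let $\beta:B\to D$. By~\eqref{eq:fpol} and
idempotence, the rows of $c$ that agree with $\beta$ form a closed set. Therefore
\begin{equation}
\label{eq:classes}
\text{every table $R_c$ has a partition into at most $d^{|B|}$ closed sets.}
\end{equation}
We do not know this partition. To exploit it, we use the fact that a width pair can simulate
arbitrarily long conjunctions.

\begin{lemma}
\label{lem:conjunction}
Let $(w_3,w_4)$ be a width pair and let $a,b\in D$ be distinct. After possibly exchanging $a$ and
$b$, there are a binary term operation $g_0$ and a $4$-ary term operation $g$ of $(D;w_3,w_4)$, and a
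value $o\in D$, with the following property. For $y_1,\dots,y_J\in D$ put
\[
z_0=g_0(a,b),\qquad z_j=g(y_j,z_{j-1},a,b)\quad(1\le j\le J).
\]
If all $y_j$ equal $a$, then $z_J=o$. If some $y_j$ equals $b$, then $z_J\ne o$.
\end{lemma}

\begin{proof}
In this proof, a \emph{polynomial} is an operation on $D$ obtained from a term operation by
substituting $a$ and $b$ for some of its arguments. Let $\mathbf A$ be the subalgebra generated
by $a$ and $b$. Each of its elements is the value of a term at $(a,b)$. So these elements may be used as
constants, and every polynomial operation of $\mathbf A$ is the restriction of a polynomial.

We claim that there are distinct elements $0,1$ of $\mathbf A$, a unary polynomial $p$ with
$\{p(a),p(b)\}=\{0,1\}$, and a binary polynomial $\wedge$ that acts on $\{0,1\}$ as conjunction.
Let $\theta$ be the congruence of $\mathbf A$ generated by $(a,b)$, and let $\theta'$ be a
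congruence covered by $\theta$. Then $(a,b)\in\theta\setminus\theta'$. By Fact~\ref{fact:kkvw},
the quotient $\langle\theta',\theta\rangle$ has type $\mathbf 3$, $\mathbf 4$ or $\mathbf 5$.
By~\cite[Theorem~2.8]{HM88}, some polynomial $p$ maps $\mathbf A$ onto a
$\langle\theta',\theta\rangle$-minimal set, with $(p(a),p(b))\in\theta\setminus\theta'$.
By~\cite[Lemmas~4.15 and~4.17]{HM88}, this minimal set has a unique trace. The trace consists of two
$\theta'$-classes, one of which is a singleton $\{1\}$. Moreover, there is a polynomial $\wedge$
with $x\wedge1=1\wedge x=x\wedge x=x$ for all $x$ in the minimal set. One of $p(a)$ and $p(b)$ must
be $1$, and we call the other one $0$. This proves the claim. We may assume that $p(a)=1$ and $p(b)=0$.

The values $y_j$ need not lie in $\mathbf A$, so we now repeat the pseudo-meet construction
of~\cite{HM88} on all of $D$. Among the unary polynomials that fix $0$ and $1$, choose one, $e$,
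whose range $U=e(D)$ is smallest. Let $r$ be any unary polynomial that fixes $0$ and $1$ and has its
range in $U$. Then $r\circ e$ has range $U$ by minimality, so $r$ permutes $U$. In particular,
\begin{equation}
\label{eq:perm}
\text{$r(y)=1$ and $y\in U$ imply $y=1$.}
\end{equation}
For $y\in D$ let $L_y(z)=e(y\wedge z)$, and let $y*z=L_y^{d!}(z)$ be its $d!$-fold iterate. Then $*$
is a binary polynomial with range in $U$ that acts on $\{0,1\}$ as conjunction. The $d!$-fold iterate
of any map $D\to D$ equals its own square, so $y*(y*z)=y*z$.

Suppose that $y,z\in U$ and $y*z=1$. Then $y*1=1$. Applying~\eqref{eq:perm} to $x\mapsto x*1$ gives
$y=1$, and applying it to $x\mapsto1*x$ then gives $z=1$. Thus for $y,z\in U$ we have $y*z=1$ if and
only if $y=z=1$.

Choose term operations with $g_0(a,b)=1$ and $g(y,z,a,b)=e(p(y))*z$, and let $o=1$. All $z_j$ lie in
$U$. So $z_J=1$ if and only if $e(p(y_j))=1$ for all $j$. As $e(p(a))=1$ and $e(p(b))=0$, the lemma
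follows.
\end{proof}

Let $Z\subseteq Y\subseteq R_c$. We say that $Z$ \emph{splits} a variable $x\in\var(c)$ if
$Z[x]\ne Y[x]$. A family of subsets of $Y$ splits $x$ if one of its members does. The following
lemma is the heart of the proof. The number of subsets that it uses is $n^{o(1)}$, regardless of the arity of $c$.

\begin{lemma}
\label{lem:splitting}
Given a constraint $c$ and a nonempty set $Y\subseteq R_c$, one can compute in polynomial time a
family $\cZ$ of $2^{\bigoh(J^2)}$ subsets of $Y$, each of size at least $\rho|Y|$, with the following
property. Let $Q\subseteq R_c$ be closed, and suppose that $x\in\var(c)$ takes two different values, each on
at least $\delta|Y|$ rows of $Q\cap Y$. Then $\cZ$ splits $x$.
\end{lemma}

\begin{proof}
A \emph{scheme} is a tuple $(a,b,o,g_0,g)$ of three values, a binary operation and a $4$-ary
operation on $D$. There are constantly many schemes, and we treat each in turn. For rows
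$u,v,r\in R_c$ define
\[
Z(u,v,r)=\{\,t\in Y: t(x)\neq b\text{ for all $x$ with }(u(x),v(x),r(x))=(a,b,o)\,\}.
\]
Consider the following experiment. Draw $u,v,t_1,\dots,t_J$ from $Y$ independently and uniformly, and
put
\[
r_0=g_0(u,v),\qquad r_j=g(t_j,r_{j-1},u,v)\quad(1\le j\le J).
\]
If $r_0,\dots,r_J$ all lie in $R_c$ and $|Z(u,v,r_J)|\ge\rho|Y|$, output $Z(u,v,r_J)$. Otherwise
output nothing.

There are at most $n^3$ possible outputs. For fixed $u$ and $v$, the sequence $(r_j)$ is a Markov chain
on $R_c$ that is stopped when it leaves $R_c$. So the probability of every output can be computed
exactly in polynomial time. Let $\pi=\delta^{J+2}/2$, and let $V^*$ be the set of variables that are
split by the output with probability at least $\pi$. By averaging, for every subset of $V^*$ some
output splits at least a $\pi$ fraction of it. Choosing outputs greedily, we obtain at most
$1+\pi^{-1}\ln n=2^{\bigoh(J^2)}$ sets that together split all of $V^*$. Let $\cZ$ consist of the
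sets chosen for all schemes.

Now let $Q$ and $x$ be as in the statement. Apply Lemma~\ref{lem:conjunction} to the two values and to a
width pair under which $Q$ is closed. This gives a scheme, and we show that $x\in V^*$ for it. With
probability at least $\delta^2$ we have $u,v\in Q$, $u(x)=a$ and $v(x)=b$. Fix such $u$ and $v$.

For every choice of $t_1,\dots,t_J$, all these rows lie in $Z(u,v,r_J)$. Indeed, if a variable $x'$ has
$(u(x'),v(x'),r_J(x'))=(a,b,o)$, then Lemma~\ref{lem:conjunction} shows that no $t_j(x')$ equals $b$.
Consequently,
\[
\Pr[r_J=r]\le\big(|Z(u,v,r)|/|Y|\big)^J\qquad\text{for every } r\in R_c.
\]
Since $|R_c|\le n$, the probability that $r_J\in R_c$ and $|Z(u,v,r_J)|<\rho|Y|$ is at most
$n\rho^J\le\delta^J/2$.

On the other hand, with probability at least $\delta^J$ all $t_j$ lie in $Q$ and have $t_j(x)=a$. In that
case all $r_j$ lie in $Q\subseteq R_c$, because $Q$ is closed, and $r_J(x)=o$. Then no row of
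$Z(u,v,r_J)$ gives $x$ the value $b\in Y[x]$, so this set splits $x$. Altogether, the experiment outputs a
set that splits $x$ with probability at least $\delta^2(\delta^J-\delta^J/2)=\pi$.
\end{proof}

The variables that are not split take only a few joint values on almost all of $Y$.

\begin{lemma}
\label{lem:patterns}
Suppose that $\cP$ has a backdoor of size at most $k$ into $\BW$. Let $c$, $Y$ and $\cZ$ be as in
Lemma~\ref{lem:splitting}, and let $X\subseteq\var(c)$ contain no variable split by $\cZ$. Then there are at most
$d^k$ assignments to $X$ such that all but at most $d^{k+1}|X|\delta|Y|$ rows of $Y$ extend one of them.
\end{lemma}

\begin{proof}
Let $Q$ be one of the at most $d^k$ closed sets in~\eqref{eq:classes}. Each $x\in X$ takes at most one
value on $\delta|Y|$ or more rows of $Q\cap Y$. Let $\alpha_Q(x)$ be this value, or an arbitrary value if
there is none. At most $d\delta|Y|$ rows of $Q\cap Y$ disagree with $\alpha_Q$ at $x$. Summing over $x$ and
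$Q$ gives the bound.
\end{proof}

\subsection{Computing a Cover}

Let $\eta=2^{-J/2}$. A set $X$ returned by Lemma~\ref{lem:hitting} has size $\bigoh(kJ^3)$. So there is a
constant $C\ge1$ such that
\begin{equation}
\label{eq:eta}
d^{k+1}|X|\delta\le\eta\qquad\text{whenever } J\ge Ck.
\end{equation}
Until the proof of Theorem~\ref{thm:cover} we assume that $J\ge Ck$ and $k\le n$.

A \emph{state} is a sequence $\sigma=((c_1,Y_1),\dots,(c_m,Y_m))$ of constraints $c_j$ and sets
$Y_j\subseteq R_{c_j}$. A feasible assignment \emph{belongs to} $\sigma$ if its restriction to $\var(c_j)$
lies in $Y_j$ for every $j$. A variable $x$ is \emph{owned by} $j$ if $j$ is the least index with
$x\in\var(c_j)$. If there is no such index, then $x$ is \emph{free}. We write $\sigma[j\mapsto Z]$ for the
state in which $Y_j$ is replaced by $Z$.

The recursive procedure $\Cover(\sigma,h)$ takes a state and an integer budget $h$. It either fails or
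returns a set of partial assignments. It uses the family $\cS$ of Lemma~\ref{lem:obstructions}, which is
computed once. The instance $\cP$ is never modified.

\begin{enumerate}[label=\textbf{Step \arabic*.},leftmargin=*]
\item If $h<0$, fail. Otherwise, if some $Y_j$ is empty, return $\emptyset$.

\item For each $j$, compute the family $\cZ_j$ of Lemma~\ref{lem:splitting} for $c_j$ and $Y_j$. Call
$\Cover(\sigma[j\mapsto Z],h-1)$ for all $j$ and all $Z\in\cZ_j$. If some call succeeds, fix one such pair
$j,Z$ and return the union of its result with that of $\Cover(\sigma[j\mapsto Y_j\setminus Z],h)$. Fail if
this last call fails.

\item Otherwise, let $K$ consist of the variables that are owned by some $j$ and are not split by
$\cZ_j$. Apply Lemma~\ref{lem:hitting} to $K$. If it returns a family $\cT$, then for each $S\in\cT$ form a
state $\sigma_S$ by appending $(c,R_c)$ to $\sigma$ for each of the constraints $c$ that come with $S$,
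and call $\Cover(\sigma_S,h-1)$. Return the result of a successful call, and fail if there is none.

\item Otherwise, Lemma~\ref{lem:hitting} returned a set $X\subseteq K$. Let $X_j$ be the part of $X$
owned by $j$. Let $F_j$ consist of the $d^k$ most frequent restrictions of rows of $Y_j$ to $X_j$, or of all
restrictions if there are fewer. Let $Y_j'$ be the set of rows of $Y_j$ that extend no member of $F_j$. Fail
if $|Y_j'|>\eta|Y_j|$ for some $j$. Otherwise return all assignments $\alpha_1\cup\dots\cup\alpha_m$ with
$\alpha_j\in F_j$, together with the results of $\Cover(\sigma[j\mapsto Y_j'],h)$ for all $j$. Fail if one of
these calls fails.
\end{enumerate}

Every recursive call either lowers $h$, or keeps $h$ and lowers $\sum_j|Y_j|$. So the procedure terminates,
and we may argue by induction over the recursion. We start it with the empty state and the budget
$h_0=(d+1)k$.

\begin{lemma}
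\label{lem:correct}
If the initial call succeeds, then it returns a cover of $\cP$. If $\cP$ has a backdoor of size at most $k$ into
$\BW$, then the initial call succeeds.
\end{lemma}

\begin{proof}
Partial assignments are created only in Step~4. There $X$ meets every set in $\cS$, so it is a backdoor, and
each created assignment $\alpha:X\to D$ satisfies $\cP|_\alpha\in\BW$.

We show by induction that if $\Cover(\sigma,h)$ succeeds, then every feasible assignment $\tau$ that belongs to
$\sigma$ extends a returned assignment. In Step~1 there is no such $\tau$. In Step~2, $\tau$ belongs to
$\sigma[j\mapsto Z]$ or to $\sigma[j\mapsto Y_j\setminus Z]$. In Step~3, $\tau$ belongs to every $\sigma_S$
because it is feasible. In Step~4, either $\tau$ belongs to some $\sigma[j\mapsto Y_j']$, or it extends a member
of $F_j$ for every $j$. This proves the first statement.

For the second, fix a backdoor $B$ with $|B|\le k$. Define a potential
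$\Phi(\sigma)=\sum_{x\in B}\Phi_x(\sigma)$, where $\Phi_x(\sigma)=|Y_j[x]|$ if $x$ is owned by $j$, and
$\Phi_x(\sigma)=d+1$ if $x$ is free. No term increases when a set $Y_j$ shrinks or a constraint is appended.
The empty state has potential at most $h_0$. We show by induction that $\Cover(\sigma,h)$ succeeds whenever
$\Phi(\sigma)\le h$.

Step~1 does not fail, since $h\ge\Phi(\sigma)\ge0$. All recursive calls with budget $h$ succeed by induction. So
we are done if the procedure returns in Step~2. Suppose that it reaches Step~3, and let $x\in B$ be owned by
$j$. If some $Z\in\cZ_j$ split $x$, then $\Phi(\sigma[j\mapsto Z])\le h-1$, and the corresponding call in
Step~2 would have succeeded. Hence every variable of $B$ is free or lies in $K$.

If Lemma~\ref{lem:hitting} returns $\cT$, then some $S\in\cT$ is disjoint from $B\cap K$. As $B$ meets $S$, the
set $S$ contains a free variable of $B$. This variable is owned in $\sigma_S$. Thus $\Phi(\sigma_S)\le h-1$ and the
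call on $\sigma_S$ succeeds. If Lemma~\ref{lem:hitting} returns $X$, then Lemma~\ref{lem:patterns}
and~\eqref{eq:eta} give $|Y_j'|\le\eta|Y_j|$ for all $j$. So Step~4 does not fail.
\end{proof}

\begin{lemma}
\label{lem:time}
On every instance, the total number of calls is $2^{\bigoh(k^3J^2)}$, and every state that occurs has length
$\bigoh(k)$.
\end{lemma}

\begin{proof}
A state grows only in Step~3, where it gains at most $q$ entries and the budget drops. So all states have length at
most $M=q(h_0+1)=\bigoh(k)$.

Consider a call, and the tree formed by it and its descendants with the same budget. All states in this tree have
the same constraints. A node that returns in Step~2 has one child, in which some $|Y_j|$ has been multiplied by at
most $1-\rho$. A node that reaches Step~4 has at most $M$ children, and in each of them some $|Y_j|$ has been
multiplied by at most $\eta$. All other nodes are leaves.

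The sets $Y_j$ start with at most $n<2^{J^3}$ rows, and a node with an empty $Y_j$ is a leaf. Hence a path from the
root has at most $M(1+\rho^{-1}\ln n)$ edges of the first kind and at most $2MJ^2$ edges of the second kind. The tree
therefore has at most $M^{2MJ^2}$ leaves and, as $k\le J$, depth $2^{\bigoh(J^2)}$. So it has $2^{\bigoh(k^2J^2)}$
nodes.

Each node makes at most $M\cdot2^{\bigoh(J^2)}+\bigoh(k\log n)=2^{\bigoh(J^2)}$ calls with a smaller budget, and each
of these is the root of another such tree. Since only $h_0+2=\bigoh(k)$ budgets occur, the bound follows.
\end{proof}

\begin{proof}[of Theorem~\ref{thm:cover}]
We may assume that $k\le n$. If $J<Ck$, we test all sets of at most $k$ variables using
Lemma~\ref{lem:obstructions}. Their number is at most $(n+1)^k\le2^{kJ^3}\le2^{Ck^2J^2}$. If one of them is a
backdoor, then its at most $d^k$ assignments form a cover.

If $J\ge Ck$, we run $\Cover$, which is correct by Lemma~\ref{lem:correct}. Each call creates at most
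$d^{km}=2^{\bigoh(k^2)}$ assignments, and its other work takes polynomial time. The bounds now follow from
Lemma~\ref{lem:time} and $J^2=\bigoh(\log^{2/3}n)$.
\end{proof}

Solving $\cP|_\alpha$ for each member $\alpha$ of the cover, by Lemma~\ref{lem:bw}, gives the main result of this
section.

\begin{corollary}
\label{cor:size}
Given $\cP$ and $k\ge1$, one can in time $2^{\bigoh(k^9)}n^{\bigoh(1)}$ either solve $\cP$ or correctly report that
it has no backdoor of size at most $k$ into $\BW$.
\end{corollary}

\section{Backdoors into Scattered Classes}
\label{sec:scattered}

We now allow different components to have different witnesses, and we allow the backdoor to be large as long as it is
well structured. We shall see that within each highly connected part of the instance these generalizations reduce to
Corollary~\ref{cor:size}.

\subsection{Scattered Classes, Treewidth and Depth}

The \emph{primal graph} $G$ of $\cP$ has vertex set $V$, and two variables are adjacent if they occur in a common
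constraint. For $C\subseteq V$, let $N(C)$ be the set of neighbors of $C$ outside $C$. A \emph{component} of $\cP$
consists of the variables of a component of $G$ and the constraints that contain them. Constraints without variables only
contribute a constant to the cost, and we ignore them. Recall that $\cP\in\BW^\oplus$ if all its components lie in
$\BW$. Similarly, $\cP$ lies in the \emph{scattered class} $\VCSP[\Gamma_1]\oplus\dots\oplus\VCSP[\Gamma_\ell]$ if each
component lies in some $\VCSP[\Gamma_i]$.

The \emph{torso} of $X\subseteq V$ is obtained from $G[X]$ by turning $N(C)$ into a clique for every component $C$ of
$G-X$. The \emph{backdoor treewidth}~\cite{GRS17} of $\cP$ is the least treewidth of the torso of a backdoor into
$\BW^\oplus$. The \emph{backdoor depth}~\cite{DOS23,MSV21} of an instance is the largest depth of one of its components. A
connected instance $\cP$ has depth $0$ if it lies in $\BW$. Otherwise its depth is
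\[
1+\min_{x\in V}\max_{a\in D}\,\mathrm{depth}(\cP|_{x\mapsto a}).
\]
Both parameters are at most the size of a smallest backdoor into $\BW^\oplus$.

\subsection{Using Backdoors to Scattered Classes}

A \emph{separation} of $G$ is a pair $(V_1,V_2)$ with $V_1\cup V_2=V$ and no edge between $V_1\setminus V_2$ and
$V_2\setminus V_1$. Its \emph{order} is $|V_1\cap V_2|$. A set $W\subseteq V$ is \emph{$\kappa$-unbreakable} if every
separation of order at most $\kappa$ has $|V_1\cap W|\le\kappa$ or $|V_2\cap W|\le\kappa$.

Let $W$ be $\kappa$-unbreakable with $|W|>3\kappa$, and let $S\subseteq V$ with $|S|\le\kappa$. Some component of $G-S$
contains more than $\kappa$ vertices of $W$. Otherwise some union $U$ of components would satisfy
$\kappa<|U\cap W|\le2\kappa$, and the separation $(U\cup S,V\setminus U)$ would contradict unbreakability. Call this
component $C(S)$. The separation $(C(S)\cup S,V\setminus C(S))$ shows that
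\begin{equation}
\label{eq:big}
|W\setminus C(S)|\le\kappa .
\end{equation}
In particular, $C(S)$ is unique. If $S\subseteq S'$ and $|S'|\le\kappa$, then $C(S')$ meets $C(S)$ by~\eqref{eq:big}, and
so $C(S')\subseteq C(S)$.

\begin{lemma}
\label{lem:local}
Suppose that $\cP$ has backdoor treewidth at most $k$ and $\kappa\ge k+1$, or that it has backdoor depth at most $k$ and
$\kappa\ge d^k$. Let $W$ be $\kappa$-unbreakable with $|W|>3\kappa$. Then there is a set $B$ of at most $\kappa$ variables
such that, for every $\beta:B\to D$, the component of $\cP|_\beta$ on $C(B)$ lies in $\BW$.
\end{lemma}

\begin{proof}
First let $X$ be a backdoor into $\BW^\oplus$ whose torso has a tree decomposition with bags of size at most $\kappa$. For
each component $C$ of $G-X$, the clique $N(C)$ lies in some bag, and we attach to that bag a leaf with bag $C\cup N(C)$. This
gives a tree decomposition of $G$. Like every tree decomposition, it has a bag $U$ such that no component of $G-U$ contains more
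than half of $W$. By~\eqref{eq:big} we have $|U|>\kappa$, so $U=C\cup N(C)$ for some component $C$ of $G-X$. Let $B=N(C)$.
The components of $G-B$ are $C$ and the components of $G-U$, and hence $C(B)=C$. Given $\beta:B\to D$, extend it to an
assignment $\alpha$ of $X$. The instances $\cP|_\beta$ and $\cP|_\alpha$ have the same component on $C$, so this component
lies in $\BW$.

Now let $\cP$ have depth at most $k$. We build a tree whose nodes are partial assignments $\alpha:S\to D$ such that the
component of $\cP|_\alpha$ on $C(S)$ has depth at most $k-|S|$. The root is the empty assignment. If the component lies in
$\BW$, the node is a leaf. Otherwise we choose a variable $x$ that attains the minimum in the definition of its depth, and let
the children be the $d$ extensions of $\alpha$ to $x$. They satisfy the depth bound because $C(S\cup\{x\})\subseteq C(S)$. Let
$B$ be the set of all chosen variables, so that $|B|\le1+d+\dots+d^{k-1}\le\kappa$. Every $\beta:B\to D$ extends some leaf
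$\alpha:S\to D$, and $C(B)\subseteq C(S)$. So the component of $\cP|_\beta$ on $C(B)$ arises from an instance in $\BW$ by fixing
variables and deleting other components. It therefore lies in $\BW$.
\end{proof}

For a node $t$ of a rooted tree decomposition, let $W_t$ be its bag. Let $A_t$ be the intersection of $W_t$ with the bag of
the parent, where $A_t=\emptyset$ at the root. Let $I_t$ be the union of the bags in the subtree of $t$, minus $A_t$.

\begin{ourfact}[\cite{CKLPPSW21}]
\label{fact:decomposition}
Given a connected graph $G$ and $\kappa\ge1$, one can compute in time $2^{\bigoh(\kappa\log\kappa)}|V|^{\bigoh(1)}$ a rooted
tree decomposition in which every bag is $\kappa$-unbreakable in $G$ and $|A_t|\le\kappa$ for all $t$. The decomposition is
compact: for every node $t$ other than the root, $G[I_t]$ is connected and $N(I_t)=A_t$.
\end{ourfact}

Fix such a decomposition for a connected instance $\cP$. For $\gamma:A_t\to D$, let $\psi_t(\gamma)$ be the minimum, over all
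extensions of $\gamma$ to $I_t$, of the total cost of the constraints that meet $I_t$. Define an instance $\cP_t$ on the
variables $W_t$. It contains the constraints of $\cP$ that meet $I_t$ and have their scope inside $W_t$. For every child $s$ of
$t$ it also contains a constraint with scope $A_s$ and cost function $\psi_s$. A constraint that meets $I_t$ either has its
scope inside $W_t$ or meets $I_s$ for exactly one child $s$. Hence
\begin{equation}
\label{eq:dp}
\text{$\psi_t(\gamma)$ is the optimum of $\cP_t|_\gamma$.}
\end{equation}

\begin{lemma}
\label{lem:bag}
If $\cP$ and $\kappa$ are as in Lemma~\ref{lem:local}, then every $\cP_t$ has a backdoor into $\BW$ of size at most
$\kappa^2+3\kappa$.
\end{lemma}

\begin{proof}
If $|W_t|\le3\kappa$, take $W_t$ itself. Otherwise apply Lemma~\ref{lem:local} to $W=W_t$, write $C=C(B)$, and put
\[
B_t=(W_t\setminus C)\;\cup\;\bigcup\{A_s: s\text{ is a child of $t$ and } I_s\cap B\ne\emptyset\}.
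\]
The sets $I_s$ of the children are disjoint, so $|B_t|\le\kappa+\kappa^2$ by~\eqref{eq:big}. Also $B\cap W_t\subseteq B_t$.
Let $\alpha:B_t\to D$, and choose $\beta:B\to D$ that agrees with $\alpha$ on $B\cap W_t$. Let $\cP'\in\BW$ be the component of
$\cP|_\beta$ on $C$. We show that a witness for $\cP'$ is also a witness for $\cP_t|_\alpha$. Constraints with scope inside $B_t$
become constants, so we consider only the others.

Let $c$ be such a constraint that comes from $\cP$. Then $c$ meets $C$, and its variables in $B$ lie in $B\cap W_t$. So its cost
function in $\cP_t|_\alpha$ is obtained from a cost function of $\cP'$ by fixing variables.

Next let $s$ be a child with $A_s\not\subseteq B_t$. Then $I_s$ is disjoint from $B$, and $A_s=N(I_s)$ meets $C$. Since $G[I_s]$
is connected, it follows that $I_s\subseteq C$. Thus every constraint that meets $I_s$ also meets $C$, and its variables in $B$
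lie in $B\cap A_s\subseteq B\cap W_t$. So the restriction of $\psi_s$ by $\alpha$ is obtained from cost functions of $\cP'$ by
taking their sum, fixing variables, and minimizing over $I_s$. All three steps preserve the witness.
\end{proof}

With this we can prove the theorem announced in the introduction.

\maintheorem*

\begin{proof}
It suffices to treat treewidth and depth. Neither parameter increases when we pass to a component, so we may assume that $\cP$ is
connected. For $\kappa=1,2,\dots$ we make the following attempt.

Compute the decomposition of Fact~\ref{fact:decomposition} and process it from the leaves upwards. At a node $t$, construct
$\cP_t$. For each of the at most $d^\kappa$ assignments $\gamma:A_t\to D$, apply Corollary~\ref{cor:size} to $\cP_t|_\gamma$ with
parameter $\kappa^2+3\kappa$. If it reports that there is no such backdoor, abandon the attempt. Otherwise we obtain $\psi_t$
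by~\eqref{eq:dp}, together with optimal assignments. At the root this gives the optimum of $\cP$, and the stored assignments combine
from the root downwards into an optimal assignment. So every completed attempt solves $\cP$.

Every value of $\psi_s$ is a sum of input costs, so $\cP_t$ has size at most $d^\kappa n^{\bigoh(1)}$. An attempt therefore takes
time $2^{\kappa^{\bigoh(1)}}n^{\bigoh(1)}$. Since $\BW$ is closed under partial assignments, a backdoor of $\cP_t$ yields one of
$\cP_t|_\gamma$ that is no larger. By Lemma~\ref{lem:bag}, an attempt is thus completed at the latest for $\kappa=k+1$ if the
backdoor treewidth is $k$, and for $\kappa=d^k$ if the backdoor depth is $k$.
\end{proof}

\begin{corollary}
\label{cor:conservative}
Let $\Gamma_1,\dots,\Gamma_\ell$ be languages over $D$, of arbitrary arity and not necessarily efficiently recognizable. Suppose
that each is conservative and tractable, or is closed under partial assignments and has bounded width. Then VCSP is
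fixed-parameter tractable parameterized by the size of a smallest backdoor into
$\VCSP[\Gamma_1]\oplus\dots\oplus\VCSP[\Gamma_\ell]$.
\end{corollary}

\begin{proof}
If $\mathrm{P}=\mathrm{NP}$, then VCSP is solvable in polynomial time. Otherwise the scattered class is contained in $\BW^\oplus$
by Lemma~\ref{lem:bw}, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Concluding Remarks}
\label{sec:conclusion}

We have shown that backdoors into valued languages of bounded width make VCSP fixed-parameter tractable at every arity, although
such backdoors can be neither found nor approximated in fixed-parameter time. For these base classes, the hardness of backdoor
detection is thus no obstacle to using backdoors.

The main case that we leave open is that of tractable languages that can express linear equations. Our splitting lemma fails for
them. Take a table with one row for each vector of $\mathbb{F}_2^r$ and one variable for each nonzero linear form. It is closed
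under $x+y+z$, but a set containing a $\rho$ fraction of its rows splits at most $1/\rho$ of its variables. We do not know whether
Theorem~\ref{thm:main} extends to all such languages. A second question concerns the running time, which we have not optimized: can
the dependence on $k$ in Corollary~\ref{cor:size} be lowered to $2^{\bigoh(k)}$, as it is when the backdoor is given?

\end{document}
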